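\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal systems of all dimensions and chaotic similarity solutions
for 2D Rotating Ideal Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the subalgebras of every dimension of the seven-dimensional symmetry
algebra of the two-dimensional rotating ideal gas with polytropic parameter
$\gamma>1$. The classification is complete and has no repetitions, and for
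$\gamma>2$ the equivalence includes all point symmetries. In dimension one, three
families replace the known list of twenty subalgebras, which omits a continuum of
classes. We also perform the reductions to ordinary differential equations by all
two-dimensional subalgebras. The omitted classes lead to a reduced system which
is solved by quadratures when $\gamma=2$. For every $\gamma\neq2$ we prove that
this system has a Smale horseshoe and no additional analytic first integral.
Consequently the gas has smooth, vacuum-free flows, defined on the whole of
space-time, which depend chaotically on time.
\end{abstract}

\section{Introduction}

Lie symmetries turn the search for special solutions of a nonlinear system of
partial differential equations (PDEs) into a problem with fewer independent
variables \cite{olver,Ovsi}. With three independent variables, a one-dimensional
subalgebra of symmetries gives PDEs in two variables, and a two-dimensional
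subalgebra gives ordinary differential equations (ODEs). Conjugate subalgebras
give equivalent similarity solutions. One therefore needs an optimal system,
that is, one subalgebra from each conjugacy class. General methods for its
construction go back to Ovsiannikov \cite{Ovsi} and to Patera, Winternitz and
Zassenhaus \cite{pwz}.

The subject of this work is the rotating ideal gas
\begin{align}
h_t+(hu)_x+(hv)_y&=0,\label{e1}\\
u_t+uu_x+vu_y+h^{\gamma-2}h_x-fv&=0,\label{e2}\\
v_t+uv_x+vv_y+h^{\gamma-2}h_y+fu&=0,\label{e3}
\end{align}
with density $h$, velocity $(u,v)$, constant Coriolis parameter $f\neq0$ and
polytropic parameter $\gamma>1$.

For $\gamma=2$ these are the rotating shallow-water equations. Chesnokov
\cite{ches} mapped them to the nonrotating equations, whose optimal system had
been found by Pavlenko \cite{pav}. For $\gamma>2$, Paliathanasis \cite{pal}
showed that the Lie point symmetries form an algebra $\fg$ of dimension seven, so
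that no such map exists. He listed twenty one-dimensional subalgebras, gave
examples of reductions solvable by quadratures, and left open which subalgebras
lead to solutions in analytic form.

We extend that classification to all dimensions (Theorem \ref{thm1}). It turns
out that the list of \cite{pal} contains repetitions and omits a one-parameter
family of classes. The omitted symmetries are the interesting ones. Together with
the scaling they reduce the gas equations to
\begin{equation}\label{main}
R''+R=1-k\,g(\phi)R^{-\gamma},\qquad
g(\phi)=(1+\kappa^2-2\kappa\cos\phi)^{\gamma-2},
\end{equation}
where $0<\kappa<1$ labels the subalgebra and $k>0$ is a constant of integration.
We prove that for every $\gamma\neq2$ and every such $\kappa$ this equation is
chaotic when $k$ is small (Theorem \ref{thm2}). Neither $\kappa$ nor $\gamma-2$
is assumed to be small.

These solutions have a velocity which is linear in the space variables. Flows of
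this kind were introduced by Ovsiannikov \cite{ovs56} and Dyson \cite{dyson}. For
the system (\ref{e1})--(\ref{e3}) they were studied by Rozanova, Yu, Turzynsky
and Hu \cite{roz}, who examined the stability of vortices and remarked on the
complicated behaviour of the governing ODEs. We know of no earlier proof of
chaos for them.

Section \ref{sec2} presents the symmetry algebra in convenient variables. The
point symmetry group and the optimal system are determined in Section
\ref{sec3}, and the reductions to ODEs in Section \ref{sec4}. Section \ref{sec5}
contains the proof of chaos and Section \ref{sec6} our conclusions. The tables
are collected in Appendix \ref{app}.

\section{Lie symmetry analysis}\label{sec2}

Multiplying $t$ by $f/2$, the velocity by $2/f$ and $h^{\gamma-1}$ by $4/f^2$,
we may assume that $f=2$. We identify $\RR^2$ with $\CC$ and pass to Larmor's
rotating frame,
\[
z=e^{it}(x+iy),\qquad w=e^{it}(u+iv)+iz,\qquad H=\frac{h^{\gamma-1}}{\gamma-1}.
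\]
The Coriolis force is then replaced by a harmonic force:
\begin{equation}\label{trap}
H_t+w\cdot\nabla H+(\gamma-1)H\,\nabla\cdot w=0,\qquad
w_t+(w\cdot\nabla)w+\nabla H+z=0.
\end{equation}
By inspection, (\ref{trap}) admits the following symmetries:
\begin{itemize}
\item the time translation $T=\partial_t$;
\item the rotation $J$, with flow $(z,w)\mapsto e^{i\eps}(z,w)$;
\item the scaling $D$, with flow $(z,w,H)\mapsto(e^\eps z,e^\eps w,e^{2\eps}H)$;
\item the translations $P(\alpha,\beta)$, $\alpha,\beta\in\CC$, with flow
$(z,w)\mapsto(z+\eps n,w+\eps\dot n)$, where $n=\alpha e^{it}+\beta e^{-it}$.
\end{itemize}
They span $\fg=\fa\ltimes\fn$, where $\fa=\langle D,T,J\rangle$ and
$\fn=\{P(\alpha,\beta)\}\cong\CC^2$ are Abelian. The basis of \cite{pal} is
\begin{gather*}
Y_1=T+J,\quad Y_2=P(1,0),\quad Y_3=P(i,0),\quad Y_4=-J,\\
Y_5=P(0,i),\quad Y_6=P(0,1),\quad Y_7=(\gamma-1)D.
\end{gather*}
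For $X=a_0D+a_1T+a_2J$ and $P\in\fn$ the commutator is
\begin{equation}\label{hat}
[X,P]=-\hat XP,\qquad \hat X=\diag\bigl(a_0+i(a_2-a_1),\ a_0+i(a_2+a_1)\bigr).
\end{equation}
There are also two discrete symmetries, which leave $H$ and $D$ unchanged:
\begin{align*}
\sigma_1&:(t,z,w)\mapsto(t,\bar z,\bar w),&
(T,J)&\mapsto(T,-J),&(\alpha,\beta)&\mapsto(\bar\beta,\bar\alpha),\\
\sigma_2&:(t,z,w)\mapsto(-t,z,-w),&
(T,J)&\mapsto(-T,J),&(\alpha,\beta)&\mapsto(\beta,\alpha).
\end{align*}
In the original frame $\sigma_1$ is the time-dependent reflection
$x+iy\mapsto e^{-ift}(x-iy)$.

\subsection{Optimal system}

Let $G$ be the group generated by $\sigma_1,\sigma_2$ and the flows of $\fg$.
Two subalgebras are \emph{equivalent} if an element of $G$ maps one onto the
other. An \emph{optimal system} contains exactly one subalgebra from each class.

By (\ref{hat}), the action of $G$ on $\fn$ is generated by a common dilation of
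$\alpha$ and $\beta$, their independent rotations, their exchange, and
simultaneous complex conjugation. On $\fg/\fn\cong\fa$ the group acts by
$(a_0,a_1,a_2)\mapsto(a_0,\pm a_1,\pm a_2)$. Orthogonal complements are taken in
$\fn$ with respect to $|\alpha|^2+|\beta|^2$, and in $\fa$ with respect to
$a_0^2+a_1^2+a_2^2$.

\section{Symmetries and optimal system for the rotating gas}\label{sec3}

\subsection{The point symmetry group}

We first show that $G$ is the right group to use, following the automorphism
method of Hydon \cite{hydon}.

\begin{proposition}\label{prop1}
Every point symmetry $\Phi$ of (\ref{trap}) with $\Phi_*\fg=\fg$ belongs to $G$.
\end{proposition}

For $\gamma>2$ the algebra $\fg$ contains all Lie point symmetries \cite{pal}.
The hypothesis then holds automatically, and $G$ is the complete point symmetry
group. This is our only use of the maximality of $\fg$.

\begin{proof}
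Write $z=Ae^{it}+Be^{-it}$ and $w=i(Ae^{it}-Be^{-it})$. In the coordinates
$(t,H,A,B)$, the ideal $\fn=[\fg,\fg]$ acts by translations of $(A,B)$. The map
$\Phi_*$ preserves $\fn$ and acts on it by a real linear map $M$. Since
$\hat D=1$, we have $\Phi_*D\in D+\fn$, and after a translation $\Phi_*D=D$. Then
$\Phi_*$ preserves $\fa$, the centralizer of $D$.

The solutions of $\hat X^2=-1$ are $\pm J$ and $\pm T$, and of these only $\pm J$
are tangent to the orbits of $\fn$. After composing with $\sigma_1,\sigma_2$ we
may therefore assume that $\Phi_*$ fixes $D,T,J$. It follows that $M$ is complex
diagonal. The new values of $t$ and $H$ do not depend on $A,B$, and commutation
with $T,D,J$ gives
\[
\tilde t=t+t_0,\qquad \tilde H=cH,\qquad (\tilde A,\tilde B)=M(A,B).
\]
With the flows of $\fa$ we arrange $t_0=0$ and $M=\diag(1,\omega)$, where
$\omega\neq0$.

Through any point there are solutions $w=\lambda(t)z+w_0(t)$, $H=H(t)$ with any
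prescribed complex value of $\lambda$. The image of such a solution has the same
form, with slope
\[
\tilde\lambda=\frac{(1+\omega)\lambda+i(1-\omega)}{(1+\omega)+i(\omega-1)\lambda}.
\]
The continuity equation requires $\re\tilde\lambda=\re\lambda$. If $\omega\neq1$,
this fails near the pole of $\tilde\lambda$. Hence $\omega=1$, and the momentum
equation gives $c=1$.
\end{proof}

\subsection{Classification of the subalgebras}

For a subalgebra $\fs$ let $\fv=\fs\cap\fn$, and let $\fb$ be the projection of
$\fs$ to $\fa$. Then $\fb$ lies in
$\fa_\fv=\{X\in\fa:\hat X\fv\subset\fv\}$. We call $\fs$ \emph{split} if it is
equivalent to $\fb+\fv$.

\paragraph{Non-split subalgebras.}
Suppose that $\fb$ contains an $X$ with $\hat X$ invertible. After a translation,
$X\in\fs$. If $X'+P'\in\fs$, then $\hat XP'=-[X,X'+P']\in\fv$, so $P'\in\fv$ and
$\fs$ is split. The nonzero $X$ with $\hat X$ singular are the multiples of
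$T\pm J$. Using $\sigma_1$, it remains to treat $\fb=\langle Y_1\rangle$.

Since $\hat Y_1=\diag(0,2i)$, we have $\fv=\fv_1\oplus\fv_2$ with $\fv_2=0$ or
$\CC$. A translation brings the remaining generator to the form
$Y_1+P(\alpha,0)$, and it cannot change $\alpha$ modulo $\fv_1$. Thus $\fs$ is
non-split exactly when $\alpha\notin\fv_1$. A rotation and a dilation then give
$\fv_1=0$ or $\RR$, and $\alpha=i$. We obtain four algebras, of different
dimensions:
\begin{equation}\label{nonsplit}
\langle Y_1+Y_3\rangle+\fv,\qquad
\fv=0,\quad \RR\oplus0,\quad 0\oplus\CC,\quad \RR\oplus\CC.
\end{equation}

Translations act trivially on $\fn$ and on $\fg/\fn$. Hence split subalgebras are
classified by the pairs $(\fv,\fb)$ with $\fb\subset\fa_\fv$, modulo the actions
described in Section \ref{sec2}.

\paragraph{Subspaces of dimension one and three.}
The ratio of the smaller to the larger of $|\alpha|,|\beta|$ is a complete
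invariant of a real line in $\fn$. The normal forms in these dimensions are
therefore
\[
\ell_\kappa=\RR\,P(1,\kappa)\quad\text{and}\quad\ell_\kappa^\perp,
\qquad 0\le\kappa\le1.
\]
By (\ref{hat}), both have $\fa_\fv=\langle D,Y_1\rangle$ if $\kappa=0$, and
$\fa_\fv=\langle D\rangle$ otherwise.

\paragraph{Subspaces of dimension two.}
Choose an orthonormal basis $e_1,e_2$ of $\fv$ which diagonalizes the quadratic
form $|\alpha|^2$, and hence also $|\beta|^2$. After independent rotations,
\begin{equation}\label{plane}
e_1=P(\cos\theta,\sin\theta),\qquad e_2=P(i\cos\psi,i\sin\psi).
\end{equation}
We denote this plane by $\fv_{\mu\nu}$, where $\mu=\theta-\psi$ and
$\nu=\theta+\psi$. Consider the shift $\theta\mapsto\theta+\pi$, multiplication
by $i$, the map $\beta\mapsto-\beta$, and the exchange. They send $(\mu,\nu)$ to
\[
(\mu+\pi,\nu+\pi),\qquad(-\mu,\nu),\qquad(-\mu,-\nu),\qquad(-\mu,\pi-\nu),
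\]
respectively. So we may take $0\le\mu,\nu\le\pi/2$. These planes are
inequivalent, because
\[
\cos\mu=|e_1\cdot\hat Je_2|,\qquad \cos\nu=|e_1\cdot\hat Te_2|
\]
are independent of the orthonormal basis and invariant under $G$.

The last formulas also show that $J\in\fa_\fv$ exactly when $\mu=0$, and
$T\in\fa_\fv$ exactly when $\nu=0$. In particular $\fv_{00}=\CC\oplus0$ has
$\fa_\fv=\fa$. Any other $\fv_{\mu\nu}$ has nonzero projections to both factors
of $\CC^2$. If $X=a_1T+a_2J$ preserves it, then $\hat X$ is skew on this plane,
so $\hat X^2$ is a scalar there. This gives $(a_2-a_1)^2=(a_2+a_1)^2$, that is,
$a_1a_2=0$. Hence, for $\mu,\nu>0$, the planes $\fv_{0\nu}$, $\fv_{\mu0}$ and
$\fv_{\mu\nu}$ have $\fa_\fv=\langle D,J\rangle$, $\langle D,T\rangle$ and
$\langle D\rangle$, respectively.

\paragraph{The choice of $\fb$.}
We must list the subspaces of $\fa_\fv$ modulo the stabilizer of $\fv$. The
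element $\sigma_1\sigma_2$ preserves each of our normal forms and reverses both
$T$ and $J$. There are four cases.
\begin{itemize}
\item If $\fa_\fv=\langle D\rangle$, then $\fb=0$ or $\langle D\rangle$.
\item If $\fa_\fv=\langle D,Q\rangle$ with $Q=Y_1$, $J$ or $T$, the stabilizer
acts by $Q\mapsto\pm Q$. So $\fb$ is $0$, $\langle D\rangle$,
$\langle D,Q\rangle$, or $\langle Q+\delta D\rangle$ with $\delta\ge0$.
\item If $\fv=0$ or $\fn$, all sign changes of $a_1,a_2$ are available. So $\fb$
is $0$, $\fa$, $\langle X\rangle$ or $X^\perp$, with $X$ in
\[
S_+=\{X\in\fa:\ |X|=1,\ a_0,a_1,a_2\ge0\}.
\]
\item If $\fv=\fv_{00}$, the exchange is excluded and only the simultaneous sign
change remains. The list is the same, with $X$ in
\[
S=\{X\in\fa:\ |X|=1,\ a_0\ge0,\ \text{and either }a_1>0
\text{ or }a_1=0\le a_2\}.
\]
\end{itemize}
Sorting these algebras and (\ref{nonsplit}) by dimension proves our first result.

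\begin{theorem}\label{thm1}
Every nonzero proper subalgebra of $\fg$ is equivalent to exactly one subalgebra
in Table \ref{tab1}. The numbers of families in dimensions $1,\dots,6$ are
$3,5,8,7,3,1$. In particular, the one-dimensional optimal system is
\[
\langle X\rangle\ \ (X\in S_+),\qquad \langle Y_1+Y_3\rangle,\qquad
\langle Y_2+\kappa Y_6\rangle\ \ (0\le\kappa\le1).
\]
\end{theorem}

The corresponding Lie invariants are given in Table \ref{tab2}.

Let us compare with the twenty algebras of \cite{pal}, taken with nonzero
parameters. The six algebras $Y_2,Y_3,Y_5,Y_6,\chi_{23},\chi_{56}$ are all
equivalent to $\ell_0$. The three algebras $\chi_{12},\chi_{13},\chi_{123}$ are
equivalent to $\langle Y_1+Y_3\rangle$. The other eleven belong to the family
$\langle X\rangle$. None of them is equivalent to
$\ell_\kappa=\langle Y_2+\kappa Y_6\rangle$ with $\kappa>0$.

\section{Similarity solutions}\label{sec4}

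We now apply each of the five two-dimensional families of Table \ref{tab1}. Each
first integral below is verified by differentiation, on the set where it is
defined.

\subsection{Application of $\fv_{\mu\nu}$}

Let $N(t)$ be the real $2\times2$ matrix whose columns are the functions $n(t)$
of the two generators (\ref{plane}). Then $\det N=\cos\mu+\sin\nu\cos2t$. Where
$\det N\neq0$, invariance forces $H=H(t)$ and makes $w-\dot NN^{-1}z$ a function
of $t$. Thus
\[
w=\dot NN^{-1}(z-n_0)+\dot n_0,\qquad H=H_0|\det N|^{1-\gamma},\qquad
\ddot n_0+n_0=0.
\]
These solutions are global in time exactly when $\mu+\nu<\pi/2$. For
$(\mu,\nu)=(\pi/2,0)$ the determinant vanishes identically. At each time some
generator then moves $w$ without moving $z$, so there are no invariant solutions.

\subsection{Application of $\langle Y_1+Y_3\rangle+\ell_0$}

This gives travelling waves, as in \cite{pal}. The functions $u,v,H$ depend on
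$y-t$, and
\[
(v-1)u'=2v,\qquad (v-1)v'+H'+2u=0,\qquad (v-1)H'+(\gamma-1)Hv'=0.
\]
The system is solved by a quadrature, since it has the two first integrals
\[
H|v-1|^{\gamma-1},\qquad
\frac{u^2+v^2}{2}+H+\frac{\gamma-1}{\gamma}\,\frac{H}{v-1}.
\]

\subsection{Application of $\langle Y_1+\delta D\rangle+\ell_0$}

Here $u=yU$, $v=yV$ and $H=y^2K$, where $U,V,K$ depend on $\ln|y|-\delta t$. We
find
\begin{gather*}
(V-\delta)U'+V(U-2)=0,\qquad (V-\delta)V'+V^2+2U+2K+K'=0,\\
(V-\delta)K'+(\gamma+1)VK+(\gamma-1)KV'=0,
\end{gather*}
with the first integral $K|V-\delta|^{\gamma-1}|U-2|^{-\gamma-1}$.

\subsection{Application of $X^\perp$}

Here $w=z(U+iV)$ and $H=|z|^2K$, where $U,V,K$ depend on
$a_0\ln|z|+a_1t+a_2\arg z$. With $W=U+iV$ and $\Lambda=a_1+a_0U+a_2V$ we find
\[
\Lambda W'+W^2+1+2K+(a_0+ia_2)K'=0,\qquad
\Lambda K'+2\gamma UK+(\gamma-1)K\Lambda'=0.
\]
Put $\mathcal B=\frac12a_2(|W|^2+2K+1)+a_1V$ if $a_2\neq0$, and $\mathcal B=V$ if
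$a_2=0$. Then $\Lambda\mathcal B'=-2U\mathcal B$, so
$K|\Lambda|^{\gamma-1}|\mathcal B|^{-\gamma}$ is a first integral. In this
subsection and the preceding one, the reduced system is therefore a planar
autonomous system on each regular level of its integral.

\subsection{Application of $\langle D\rangle+\ell_\kappa$}

Put
\[
n=e^{it}+\kappa e^{-it},\quad r=|n|,\quad L=\im(\bar n\dot n)=1-\kappa^2,\quad
\zeta=z/n,\quad ds=dt/r^2.
\]
The invariant solutions are
\begin{equation}\label{ansatz}
w=\dot n\zeta+\frac{U+iV}{\bar n}\,\im\zeta,\qquad
H=\tfrac12r^{2-2\gamma}K(\im\zeta)^2,
\end{equation}
where $U$, $V$ and $K>0$ depend on $s$. We have
$\nabla\cdot w=2\dot r/r+V/r^2$, and $\zeta_s=(U+iV)\im\zeta$ along a particle
path. The equation of motion $\ddot z+z=-\nabla H$ becomes
$\zeta_{ss}+2iL\zeta_s=-ir^{4-2\gamma}K\im\zeta$. Hence (\ref{trap}) reduces to
\begin{equation}\label{red}
U_s=(2L-U)V,\qquad V_s=-V^2-2LU-r^{4-2\gamma}K,\qquad K_s=-(\gamma+1)VK.
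\end{equation}
Write $V=R_s/R$ with $R>0$. Then $U=2L-c/R$ and $K=K_0R^{-\gamma-1}$ with
constants $c$ and $K_0>0$, and
\[
R_{ss}+4L^2R=2Lc-K_0r^{4-2\gamma}R^{-\gamma}.
\]
If $Lc\le0$, and in particular if $\kappa=1$, then $R$ is strictly concave. It
cannot remain positive for all $s$, so the solution has a singularity.

Now let $\kappa<1$ and $U<2L$. We normalize $R$ by $c=2L$ and take
$\phi=2Ls=2\arg n$ as the independent variable. Since
$r^{-2}=(1+\kappa^2-2\kappa\cos\phi)/L^2$, we obtain equation (\ref{main}), with
\[
R=\frac{2L}{2L-U},\qquad k=\tfrac14L^{2-2\gamma}KR^{\gamma+1}.
\]
Thus $k$ is a first integral of (\ref{red}), and $(R,R',k)$ are analytic
coordinates on the region $U<2L$, $K>0$. The period $2\pi$ in $\phi$ corresponds
to the inertial period $2\pi/f=\pi$ in $t$.

\section{Chaotic similarity solutions}\label{sec5}

Along the solutions of (\ref{main}),
\begin{equation}\label{energy}
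E=\frac{R'^2+R^2}{2}-R-\frac{kgR^{1-\gamma}}{\gamma-1}
\qquad\text{satisfies}\qquad E'=-\frac{kg'R^{1-\gamma}}{\gamma-1}.
\end{equation}
If $\gamma=2$ or $\kappa=0$, then $g=1$. In these cases $E$ is a second integral,
and (\ref{red}) is solved by quadratures. We prove that they are the only cases
with a second analytic integral. Let $\Pi$ be the period map of (\ref{main}) in
the plane $(R,R')$. It is analytic and preserves area.

\begin{theorem}\label{thm2}
Let $\gamma>1$, $\gamma\neq2$ and $0<\kappa<1$. There is $k_0>0$ such that, for
every $0<k<k_0$, the map $\Pi$ has a hyperbolic fixed point with a transverse
homoclinic orbit. Consequently:
\begin{enumerate}
\item[(i)] for these $k$, an iterate of $\Pi$ has a compact invariant set on
which it is conjugate to the full shift on two symbols;
\item[(ii)] every real-analytic first integral $I(\phi,R,R',k)$ which is defined
for $R,k>0$ and is $2\pi$-periodic in $\phi$ depends only on $k$.
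\end{enumerate}
\end{theorem}

We use only that $g$ is analytic, positive, even and $2\pi$-periodic, and that
$g'\neq0$ on $(0,\pi)$. Put $k=\eps^{2\gamma}$ with $\eps$ small. All constants
below depend only on $\gamma$ and $g$. We write $F_1\asymp F_2$ when $F_1/F_2$
lies between two positive constants.

\subsection{A hyperbolic periodic solution}

Write (\ref{main}) as $R''=F(\phi,R)$, and let
$q_\pm=\eps^2g^{1/\gamma}(1\pm M\eps^2)$. Then
\[
F(\phi,q_\pm)-q_\pm''=1-(1\pm M\eps^2)^{-\gamma}-(q_\pm+q_\pm'').
\]
For a large fixed $M$ and small $\eps$, this has the sign $\pm$. So $q_-\le q_+$
are lower and upper solutions of the periodic problem, and there is a
$2\pi$-periodic solution $q$ between them \cite[Chapter I]{dch}.

In this strip $F_R=\gamma kgR^{-\gamma-1}-1>0$. By the maximum principle $q$ is
the only periodic solution in the strip, so it is even. The variational equation
$\xi''=F_R\,\xi$ has a positive coefficient, so $q$ is hyperbolic with positive
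multipliers.

Define
\[
\eta=R-q,\qquad p=q/R,\qquad a=kgq^{-\gamma}=1+O(\eps^2).
\]
The function $a$ is even, and (\ref{main}) becomes
\begin{equation}\label{eta}
\eta''+\eta=a(1-p^\gamma).
\end{equation}

\subsection{The unstable branch}

Consider the branch of the unstable manifold of $q$ on which $\eta\to0^+$ as
$\phi\to-\infty$. The following estimates are uniform over its solutions.

For $\eta>0$ we have $1-p^\gamma\asymp\min(1,\eta/\eps^2)$. The term $\eta$ in
(\ref{eta}) is negligible in comparison when $\eta\le\eps$, and
$\eta''=1-\eta+O(\eps)$ when $\eps\le\eta\le1/2$. Hence
$\eta''\asymp\min(1,\eta/\eps^2)$ for $0<\eta\le1/2$.

In particular $\eta'>0$ initially. As long as this holds, we can integrate
$\eta''$ with respect to $\eta$. Since $p\le C\eps^2/(\eps^2+\eta)$ and
$\gamma>1$, we have $\int p^\gamma d\eta=O(\eps^2)$. We obtain
\begin{gather*}
\eta'\asymp\eta/\eps\quad(\eta\le\eps^2),\qquad
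\eta'\asymp\sqrt\eta\quad(\eps^2\le\eta\le1),\\
\eta'^2=2\eta-\eta^2+O(\eps^2)\quad(\eta\le3).
\end{gather*}
Let $\phi_-$ be the first point where $\eta=\eps^2$. For $\eps^2\le\eta\le1$ these
estimates give
\[
\bigl|1/\eta'-(2\eta-\eta^2)^{-1/2}\bigr|\le C\eps^2\eta^{-3/2},
\]
and therefore $\phi-\phi_-=\arccos(1-\eta)+O(\eps)$. For $\eta\ge1$, equation
(\ref{eta}) reads $\eta''+\eta=1+O(\eps^2)$.

It follows that $\eta$ has a first critical point $\phi_1$, at which
$\eta=2+O(\eps^2)$ and $\eta''=-1+O(\eps^2)$, and that
\begin{equation}\label{outer}
\phi_1=\phi_-+\pi+O(\eps),\qquad
\eta=1-\cos(\phi-\phi_-)+O(\eps)\quad\text{on }[\phi_-,\phi_1].
\end{equation}
Integration of the two estimates for $\eta'$ also gives
\begin{equation}\label{layer}
\begin{aligned}
&1-p\le Ce^{-c(\phi_--\phi)/\eps}&&\text{for }\phi\le\phi_-,\\
&p\asymp\Bigl(1+\frac{\phi-\phi_-}{\eps}\Bigr)^{-2},\quad 1-p\asymp1
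&&\text{for }\phi_-\le\phi\le\phi_1.
\end{aligned}
\end{equation}

Let $\Sigma$ be the annulus $\{\eta'=0,\ 3/2<\eta<3\}$, with coordinates
$(\phi\bmod2\pi,\eta)$. It is transverse to the flow. The orbits of the branch
form a circle, so their first critical points form an embedded closed analytic
curve $\Gamma^u\subset\Sigma$. Going once around this circle shifts a solution,
and hence $\phi_1$, by $2\pi$. Thus $\Gamma^u$ winds once around $\Sigma$.

Equation (\ref{eta}) is invariant under $\phi\mapsto-\phi$. So the stable branch
with $\eta\to0^+$ gives the mirror image $\Gamma^s$ of $\Gamma^u$.

\subsection{Splitting of the branches}

The curve $\Gamma^u$ has a point with $\phi=\pi/2$. We claim that, for small
$\eps$, this point is not on $\Gamma^s$.

Suppose that it is. Then there is a homoclinic solution $\eta>0$ with a single
maximum at $\pi/2$. The estimates (\ref{outer}) and (\ref{layer}) hold on its
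rising part, and their mirror images hold on its falling part. It takes the value
$\eps^2$ at the points
\[
\phi_-=-\pi/2+O(\eps),\qquad \phi_+=3\pi/2+O(\eps).
\]
Let $d(\phi)$ be the distance from $\phi$ to $\{\phi_-,\phi_+\}$.

Multiply (\ref{eta}) by $\sin\phi$ and integrate over $\RR$. Also integrate the
difference of the identities (\ref{energy}) for $R$ and for $q$. Since $\eta$ and
$\eta'$ decay exponentially, we get
\begin{equation}\label{two}
\int a\sin\phi\,(1-p^\gamma)\,d\phi=0,\qquad \int b\,(1-p^{\gamma-1})\,d\phi=0,
\end{equation}
where
\[
b=\eps^{-2}kg'q^{1-\gamma}=b_0+O(\eps^2),\qquad b_0=g^{1/\gamma-1}g'.
\]
Put $m=b-b_0(\pi/2)\,a\sin\phi$. This function is odd and periodic, so it has
mean zero. Up to $O(\eps^2)$ it equals the fixed smooth function
$b_0-b_0(\pi/2)\sin\phi$, which vanishes at $-\pi/2$ and $3\pi/2$. Hence
$|m|\le C(\eps+d)$. The identities (\ref{two}) combine to give
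\begin{equation}\label{key}
\int b\,p^{\gamma-1}(1-p)\,d\phi=\int m\,(1-p^\gamma)\,d\phi.
\end{equation}

\paragraph{The right side is $O(\eps^2)$.}
We split it into three terms. First, $\int_{\phi_-}^{\phi_+}m\,d\phi=O(\eps^2)$,
because $m$ has mean zero, $\phi_+-\phi_-=2\pi+O(\eps)$, and $m=O(\eps)$ within
distance $O(\eps)$ of $\phi_\pm$. Second, by (\ref{layer}),
\[
\int_{\phi_-}^{\phi_+}|m|\,p^\gamma d\phi\le
C\int_0^\infty(\eps+\tau)(1+\tau/\eps)^{-2\gamma}d\tau=O(\eps^2).
\]
Third, the integral outside $[\phi_-,\phi_+]$ is at most
$C\int_0^\infty(\eps+\tau)e^{-c\tau/\eps}d\tau=O(\eps^2)$.

\paragraph{The left side has modulus at least $c\eps$.}
By (\ref{layer}), the positive weight $p^{\gamma-1}(1-p)$ is
$\asymp(1+d/\eps)^{2-2\gamma}$ on $[\phi_-,\phi_+]$, and is at most
$Ce^{-cd/\eps}$ outside.

Let $\gamma\ge3/2$. The total mass $\mathcal M$ of the weight is $\asymp\eps$ if
$\gamma>3/2$, and $\asymp\eps\ln(1/\eps)$ if $\gamma=3/2$. For any fixed $d_0>0$,
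the set $\{d\ge d_0\}$ has mass $O(\eps^{2\gamma-2})=o(\mathcal M)$. So the left
side of (\ref{key}) equals $\mathcal M\,(b_0(-\pi/2)+o(1))$, and
$b_0(-\pi/2)\neq0$.

Let $1<\gamma<3/2$, and divide the weight by $\eps^{2\gamma-2}$. The part outside
$[\phi_-,\phi_+]$ then has mass tending to zero. The part inside is at most
$Cd^{2-2\gamma}$, so it is uniformly integrable. By (\ref{outer}) it converges
pointwise to $g^{1-1/\gamma}(1+\sin\phi)^{1-\gamma}$. Hence the left side of
(\ref{key}), divided by $\eps^{2\gamma-2}$, tends to
\[
\int_{-\pi/2}^{3\pi/2}g'\,(1+\sin\phi)^{1-\gamma}d\phi
=\int_0^\pi g'\bigl[(1+\sin\phi)^{1-\gamma}-(1-\sin\phi)^{1-\gamma}\bigr]d\phi.
\]
The last integrand has a fixed sign, so the limit is nonzero. Moreover
$\eps^{2\gamma-2}\ge\eps$.

In both cases (\ref{key}) is impossible for small $\eps$. This proves the claim.

\subsection{Transverse homoclinic orbits}

The closed analytic curves $\Gamma^u$ and $\Gamma^s$ are distinct, so they have
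finitely many common points. Each of them divides $\Sigma$ into a lower and an
upper component.

Suppose that $\Gamma^s$ misses one of the two components $\Omega$ of
$\Sigma\setminus\Gamma^u$. Then $\Omega$ is contained in its own mirror image.
Reflecting again shows that the two sets are equal, and so $\Gamma^u=\Gamma^s$, a
contradiction. Hence $\Gamma^s$ meets both components, and at some point it
crosses $\Gamma^u$ with contact of a finite odd order $l$. If $l=1$, this is a
transverse homoclinic orbit.

For $l>1$, it is a classical fact that such a crossing produces transverse ones
(see \cite{cr,bw}). We include a short argument. By Moser's theorem
\cite{moser56}, an analytic area-preserving map has near a hyperbolic fixed point
the analytic normal form
\[
(\xi_1,\xi_2)\mapsto\bigl(\lambda(\rho)\xi_1,\ \xi_2/\lambda(\rho)\bigr),\qquad
\rho=\xi_1\xi_2.
\]
Here $\lambda(0)>1$, and we take our two branches to be the positive half-axes.

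Transport the crossing along its orbit in both directions. We get an unstable arc
which crosses the $\xi_2$-axis at a point $(0,y_0)$, and a stable arc which
crosses the $\xi_1$-axis at a point $(x_0,0)$. In the positive quadrant these
arcs are given by $\xi_2=y_*(\rho)$ and $\xi_1=x_*(\rho)$, respectively. The
functions $x_*,y_*$ are analytic in $\rho^{1/l}$, with $x_*(0)=x_0$ and
$y_*(0)=y_0$. The $j$-th image of the first arc meets the second at the zeros of
\[
\Psi_j(\rho)=\ln\rho+j\ln\lambda(\rho)-\ln\bigl(x_*(\rho)y_*(\rho)\bigr).
\]
For large $j$, the intermediate value theorem gives a zero
$\rho_j\sim x_0y_0\lambda(0)^{-j}$. At this zero
\[
\Psi_j'(\rho_j)=\rho_j^{-1}+O(j)+O\bigl(\rho_j^{1/l-1}\bigr)>0,
\]
so the intersection is transverse.

A planar diffeomorphism with a transverse homoclinic point has an iterate with a
subsystem conjugate to the two-shift, and its real-analytic integrals are
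constant \cite[Chapter III]{moser73}. This gives (i). It also shows that an
integral $I$ as in (ii) is constant in $(\phi,R,R')$ for each $k<k_0$. By
analyticity the same holds for all $k>0$. Theorem \ref{thm2} is proved.
\hfill$\square$

\subsection{Flows without vacuum}

The density in (\ref{ansatz}) vanishes on the line $\im\zeta=0$. This vacuum can
be removed.

\begin{corollary}
For every $\gamma>1$ with $\gamma\neq2$, the system (\ref{e1})--(\ref{e3}) has a
family of real-analytic solutions on $\RR\times\RR^2$, with $\inf h>0$, on which
the evolution over a multiple of the inertial period is conjugate to the full
two-shift. The family contains time-periodic solutions with arbitrarily long
minimal periods, and uncountably many nonperiodic solutions.
\end{corollary}

\begin{proof}
Take the solutions of (\ref{main}) given by Theorem \ref{thm2}(i). For all $\phi$
they stay in a compact subset of $\{R>0\}$. Add the term
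$H_0(r^2R)^{1-\gamma}$, with a fixed $H_0>0$, to the function $H$ of
(\ref{ansatz}). This term has zero gradient. It also satisfies the first equation
of (\ref{trap}), which is linear in $H$. So we again have a solution, and now
$\inf h>0$.

Since $e^{-it}n=1+\kappa e^{-2it}$, the fields $u,v,h$ are expressed through
$(R,R')$ with coefficients of period $\pi$ in $t$. Conversely, the velocity
determines $(R,R')$. Thus the evolution over the time $\pi$ is conjugate to
$\Pi$. Finally, the level lines of $h$ have the direction of $1+\kappa e^{-2it}$,
so every period of such a solution is a multiple of $\pi$.
\end{proof}

\section{Conclusions}\label{sec6}

We obtained the optimal system of the rotating ideal gas in all dimensions. It
consists of twenty-seven families, of which three are one-dimensional and five
are two-dimensional.

The two-dimensional families behave in different ways. Two of them are solved
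explicitly or by a quadrature, and two lead to planar autonomous systems. The
fifth, $\langle D\rangle+\ell_\kappa$, separates shallow water from every other
polytropic gas. For $0<\kappa<1$, its reduced equation (\ref{main}) has an
additional analytic integral if and only if $\gamma=2$, and otherwise it has
chaotic solutions.

The chaotic flows found here have infinite mass, like all flows with a density
bounded below on the plane. We have not decided for which parameters the two
planar systems can be solved in closed form.

\appendix
\section{Tables}\label{app}

In Tables \ref{tab1} and \ref{tab2} the parameters range over $\delta\ge0$,
$0\le\kappa\le1$ and $0\le\mu,\nu\le\pi/2$, with the restrictions shown.

\begin{table}[h]\centering
\caption{Optimal system for the rotating ideal gas}\label{tab1}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl}\hline\hline
\textbf{Dim.}&\textbf{Subalgebras}\\\hline
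1&$\langle X\rangle$ $(X\in S_+)$;\quad $\ell_\kappa$;\quad
  $\langle Y_1+Y_3\rangle$\\\hline
2&$X^\perp$ $(X\in S_+)$;\quad $\langle D\rangle+\ell_\kappa$;\quad
  $\langle Y_1+\delta D\rangle+\ell_0$;\\
 &$\fv_{\mu\nu}$;\quad $\langle Y_1+Y_3\rangle+\ell_0$\\\hline
3&$\fa$;\quad $\langle D,Y_1\rangle+\ell_0$;\quad
  $\langle X\rangle+\fv_{00}$ $(X\in S)$;\quad
  $\langle D\rangle+\fv_{\mu\nu}$ $(\mu+\nu>0)$;\\
 &$\langle J+\delta D\rangle+\fv_{0\nu}$ $(\nu>0)$;\quad
  $\langle T+\delta D\rangle+\fv_{\mu0}$ $(\mu>0)$;\\
 &$\ell_\kappa^\perp$;\quad $\langle Y_1+Y_3\rangle+(0\oplus\CC)$\\\hline
4&$X^\perp+\fv_{00}$ $(X\in S)$;\quad
  $\langle D,J\rangle+\fv_{0\nu}$ $(\nu>0)$;\quad
  $\langle D,T\rangle+\fv_{\mu0}$ $(\mu>0)$;\\
 &$\langle D\rangle+\ell_\kappa^\perp$;\quad
  $\langle Y_1+\delta D\rangle+\ell_0^\perp$;\quad $\fn$;\quad
  $\langle Y_1+Y_3\rangle+(\RR\oplus\CC)$\\\hline
5&$\fa+\fv_{00}$;\quad $\langle D,Y_1\rangle+\ell_0^\perp$;\quad
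  $\langle X\rangle+\fn$ $(X\in S_+)$\\\hline
6&$X^\perp+\fn$ $(X\in S_+)$\\\hline\hline
\end{tabular}
\end{table}

\begin{table}[h]\centering
\caption{Lie invariants for the one-dimensional optimal system}\label{tab2}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl}\hline\hline
\textbf{Symmetry}&\textbf{Invariants}\\\hline
$a_0D+a_1T+a_2J$&$w/z$, $H/|z|^2$, and two independent linear forms\\
 &in $(\ln|z|,t,\arg z)$ which vanish at $(a_0,a_1,a_2)$\\
$Y_1+Y_3$&$x$, $y-t$, $u$, $v$, $h$\\
$Y_2+\kappa Y_6$&$t$, $\im(z/n)$, $w-\dot nz/n$, $H$, where
  $n=e^{it}+\kappa e^{-it}$\\\hline\hline
\end{tabular}
\end{table}

\end{document}
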